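\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype,tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sharpp}{\(\#\mathsf{P}\)}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Counting Polygon Triangulations is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that counting the triangulations of a polygon with holes is $\#\mathsf{P}$-complete. The only gadget is a convex hexagon.
\end{abstract}

\section{Introduction}

Counting problems on matchings have been a source of hardness proofs ever since Valiant showed that counting perfect matchings is \sharpp-complete~\cite{Val79}. In planar graphs the perfect matchings can be counted efficiently, but Jerrum proved that counting matchings of all sizes remains hard~\cite{Jer87}. Vadhan extended this to planar graphs of bounded degree~\cite{Vad01}, and Xia, Zhang, and Zhao to 3-regular planar graphs~\cite{XZZ07}.

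Hardness results for geometric counting came later. Dynamic programming counts the triangulations of a simple polygon in polynomial time~\cite{EpsSac94}, and those of a point set can be counted in subexponential time~\cite{MarMil16}. In 2019, Eppstein showed that the problem is \sharpp-complete for polygons with holes~\cite{Epp20}. Hardness has since been established for counting triangulations with prescribed directional degrees~\cite{Cha25} and for counting peeling sequences of point sets~\cite{Are26}. For polygons, Eppstein's is the only proof that we know. It passes from independent sets to an intermediate problem on two-colored segment arrangements, and replaces the segments by two kinds of gadgets of polynomial size. It then separates the intended triangulations from the unintended ones by asymptotic estimates.

Here we prove the same theorem, with an additional restriction on the polygons, by a direct and exact count.

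\begin{theorem}
\label{thm:main}
Counting the triangulations of a polygon with holes is \sharpp-complete. This remains true when the coordinates are integers bounded by a polynomial in the number of vertices, and no vertex is an endpoint of more than nine diagonals.
\end{theorem}

We take a drawing of a subdivided 3-regular planar graph, replace each vertex by a small triangle, and replace each edge by the convex hull of the triangles at its ends. The number of triangulations of the resulting polygon is, up to a known factor, a value of the generating polynomial for the matchings of the original graph. When the subdivision is long enough, this one value determines every coefficient. No intermediate problem is needed, and there are no unintended triangulations to estimate.

From Eppstein we keep two ideas: to thicken a system of segments into a polygon whose long diagonals obstruct each other, and to read several counts from one large number. Replacing edges by paths and analyzing them with powers of a small matrix is a standard method in counting complexity~\cite{Vad01,XZZ07}. Amarilli and Monet~\cite{AmaMon22} use it for matchings, with the same sums over ``selections'' that appear below. Lemma~\ref{lem:matchings} is an elementary case of a holographic change of basis~\cite{Val08}.

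\section{Preliminaries}

\subsection{Polygons and triangulation}

As in~\cite{Epp20}, a \emph{polygon} is given by finitely many disjoint simple cycles of line segments, all of which border one bounded face, the \emph{interior}. We identify the polygon with the closure of this face. A \emph{diagonal} is a segment that joins two vertices and otherwise lies in the interior. A \emph{triangulation} is a set of non-crossing diagonals that cuts the polygon into triangles. Any diagonal missing from a triangulation is crossed by one that is present.

Convex polygons will always be strictly convex. A convex quadrilateral, pentagon, and hexagon have $2$, $5$, and $14$ triangulations, respectively.

\subsection{Counting complexity}

A function is in \sharpp{} if it counts the accepting computations of a nondeterministic polynomial-time machine. Counting triangulations is such a function: the machine guesses one bit for each pair of vertices and tests whether the marked pairs form a triangulation. As in~\cite{Epp20}, hardness and completeness refer to polynomial-time Turing reductions.

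\subsection{Counting matchings}

A \emph{matching} is a set of edges, of any size, that includes at most one edge end at each vertex. We write $\mu_k(G)$ for the number of $k$-edge matchings of $G$. Our source of hardness comes from the same paper as Eppstein's.

\begin{theorem}[Xia, Zhang, and Zhao~\cite{XZZ07}]
\label{thm:source}
Computing the number $\sum_k\mu_k(G)$ of matchings of a 3-regular planar graph $G$ is \sharpp-complete.
\end{theorem}

It does no harm to allow loops and parallel edges in $G$. The number of matchings is multiplicative over components, so we may take $G$ to be connected. We write $G_t$ for the graph obtained by subdividing every edge of $G$ with $t$ new vertices.

\subsection{Small parameters}
\label{sec:small}

Three steps of our construction use a small parameter $\eps>0$. The following standard observation from symbolic perturbation lets us treat it as arbitrarily small and still obtain polynomial coordinates.

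\begin{lemma}
\label{lem:small}
Suppose that the coordinates of some points are polynomials in $\eps$ of degree at most two, with integer coefficients of absolute value at most $K\ge1$. Then the orientation of each triple of points (clockwise, counterclockwise, or collinear) and the sign of each difference of coordinates are constant for $0<\eps\le 1/(20K^2)$.
\end{lemma}

\begin{proof}
Each is the sign of an integer polynomial with coefficients of absolute value at most $18K^2$. If this polynomial is nonzero and its lowest term has degree $j$, then that term has absolute value at least $\eps^j$. The others total at most $18K^2\eps^{j+1}/(1-\eps)<\eps^j$.
\end{proof}

These signs determine which of the points are in convex position, how the segments and convex polygons spanned by them intersect, and which segments are diagonals of a polygon on them. We will only need properties of this kind. Having proved them for all sufficiently small $\eps$, we may therefore set $\eps=1/(20K^2)$ and scale by $\eps^{-2}$, obtaining integer coordinates of magnitude $O(K^5)$.

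\section{Balanced drawings}

Three vectors \emph{surround the origin} if they are the corners of a triangle with the origin in its interior. Equivalently, they span the plane and have a vanishing linear combination with positive coefficients. The line spanned by any one of them then strictly separates the other two.

\begin{definition}
Let $H$ be a simple graph whose vertices have degree two or three. A crossing-free straight-line drawing of $H$ is \emph{balanced} if no three vertices are collinear and, at each vertex of degree three, the vectors to the three neighbors surround the origin.
\end{definition}

\begin{lemma}
\label{lem:draw}
Given an $n$-vertex 3-regular planar graph $G$ and an integer $t\ge4$, we can find a balanced drawing of $G_t$ with integer coordinates, with both the running time and the coordinates bounded by a polynomial in $n$ and $t$.
\end{lemma}

\begin{proof}
Every simple planar graph with $r$ vertices has a crossing-free straight-line drawing on an $O(r)\times O(r)$ grid, computable in polynomial time~\cite{FPP90}. Start with such a drawing of the simple graph $G_2$.

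Let $v$ have degree three. Two of the three angles at $v$ are less than $\pi$. Let $d_1,d_2,d_3$ be the vectors from $v$ to its neighbors, with $d_2$ along the edge between those two angles. View $v$ as the origin and $d_2$ as pointing to the right. Then one of $d_1,d_3$ lies in the open upper half-plane and the other in the open lower half-plane. For $i=1,3$, bend the edge from $v$ to $v+d_i$ so that it passes through a new vertex at
\[
v-\eps d_2+\eps^2d_i .
\]
For small $\eps$, the three edges leaving $v$ now point right, up and left, and down and left, so their vectors surround the origin. Apart from $v$, the two bent edges lie in opposite open half-planes, so they cross neither each other nor the third edge. Each converges to the edge that it replaces, so for small $\eps$ they make no other crossings. Since no two degree-three vertices of $G_2$ are adjacent, we can do this at all of them simultaneously. Fix $\eps$ and rescale as in Section~\ref{sec:small}.

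Each edge of $G$ is now a path with at most four interior vertices. Scale by $t$, and bring this number up to $t$ by adding vertices at integer points of one segment of the path.

Finally, number the vertices and move the $i$th one by $\eps(i,i^2)$, for a new parameter $\eps$. (This is the perturbation of Emiris and Canny~\cite{EmiCan95}.) In the orientation determinant of any three vertices, the coefficient of $\eps^2$ is a nonzero Vandermonde determinant. So for small $\eps$ no three vertices are collinear. A small motion neither creates crossings nor stops vectors from surrounding the origin. Fix $\eps$ and rescale once more.
\end{proof}

\section{Reduction to counting triangulations}

We first turn a balanced drawing into a polygon and count its triangulations exactly. We then apply the result to $G_t$.

\subsection{From drawings to polygons}

Fix a balanced drawing of a connected graph $H$, with integer coordinates. At a vertex $v$ of degree three, let $d_1,d_2,d_3$ be the vectors to its neighbors. At a vertex of degree two, let $d_1,d_2$ be the vectors to its neighbors and put $d_3=-d_1-d_2$. In both cases the three vectors surround the origin.

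\begin{definition}
The \emph{room} $R_v$ is the triangle with corners $v-\eps d_1$, $v-\eps d_2$, $v-\eps d_3$. If $d_i$ is the vector along an edge $e$, then the side of $R_v$ opposite $v-\eps d_i$ is the \emph{door} of $e$ at $v$, and $v-\eps d_i$ is the \emph{apex} of this door. The \emph{corridor} $Q_e$ is the convex hull of the two doors of $e$. We denote by $P_H$ the union of all rooms and corridors.
\end{definition}

Each room $R_v$ contains $v$ in its interior. The line along an incident edge enters the room at an apex, passes through $v$, and leaves through the relative interior of the corresponding door (Figure~\ref{fig:gadget}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25]
\coordinate (p) at (-0.6,0);
\coordinate (a) at (0.3,0.52);
\coordinate (b) at (0.3,-0.52);
\coordinate (q) at (5.6,0);
\coordinate (c) at (4.7,0.52);
\coordinate (d) at (4.7,-0.52);
\fill[black!7] (p)--(a)--(-0.4,1.73)--(-1.3,1.21)--cycle;
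\fill[black!7] (p)--(b)--(-0.4,-1.73)--(-1.3,-1.21)--cycle;
\fill[black!7] (q)--(c)--(5.4,1.73)--(6.3,1.21)--cycle;
\fill[yellow!30] (p)--(a)--(c)--(q)--(d)--(b)--cycle;
\draw[very thick] (-0.4,1.73)--(a)--(c)--(5.4,1.73);
\draw[very thick] (-0.4,-1.73)--(b)--(d)--(q)--(6.3,1.21);
\draw[very thick] (-1.3,1.21)--(p)--(-1.3,-1.21);
\draw[dashed] (p)--(a)--(b)--cycle (d)--(c)--(q);
\draw[blue] (-0.85,1.47)--(0,0)--(-0.85,-1.47) (0,0)--(5,0)--(5.85,1.47);
\fill[blue] (0,0) circle (1.3pt) (5,0) circle (1.3pt);
\node at (0.13,-0.17) {$u$};
\node at (4.9,-0.17) {$v$};
\node at (2.5,-0.26) {$Q_e$};
\node[left] at (-0.65,0) {\small apex};
\node[right] at (5.65,-0.05) {\small apex};
\end{tikzpicture}
\caption{The hexagon $X_e$ (yellow) for an edge $e=uv$, where $u$ has degree three and $v$ has degree two. The drawing of $H$ is blue, the doors are dashed, and the boundary of $P_H$ is thick.}
\label{fig:gadget}
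\end{figure}

\begin{lemma}
\label{lem:geometry}
For all sufficiently small $\eps$, the following hold.
\begin{enumerate}
\item[(a)] For each edge $e=uv$, the set $X_e=R_u\cup Q_e\cup R_v$ is a convex hexagon whose corners are those of $R_u$ and $R_v$. The doors of $e$ are diagonals of $X_e$ that cut off the two rooms.
\item[(b)] Rooms are pairwise disjoint, and a corridor meets only the rooms at its ends. Two corridors are disjoint unless their edges share a vertex, and then they meet only in the common corner of their doors at that vertex.
\item[(c)] $P_H$ is a polygon whose vertices are the corners of the rooms.
\item[(d)] Every diagonal of $P_H$ joins two corners of some hexagon $X_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place $e$ on the horizontal axis and stretch vertically by $1/\eps$, which does not affect convexity. The endpoints of each door now lie on opposite sides of the axis, at heights independent of $\eps$. As $\eps\to0$, these four points converge to the corners of a trapezoid with vertical sides through $u$ and $v$. The apexes converge to $u$ and $v$, in the relative interiors of those sides, and each apex stays strictly on the outer side of its door. Thus $X_e$ is a convex quadrilateral with a point added just outside the relative interior of each of two opposite sides. Such a hexagon is convex.

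(b) As $\eps\to0$, rooms shrink to vertices and corridors to edges. So the only case to check is that of two edges at a common vertex $v$, say with vectors $d_1$ and $d_2$. Their doors share the corner $z=v-\eps d_3$. The line through $v$ and $z$ has $v+d_1$ and $v-\eps d_2$ strictly on one side, and $v+d_2$ and $v-\eps d_1$ strictly on the other. The corners of the first corridor are $z$, $v-\eps d_2$, and two points close to $v+d_1$. Hence this corridor, apart from $z$, lies strictly on the first side. In the same way the second corridor, apart from $z$, lies strictly on the other side.

(c) By (a) and (b), the boundary of $P_H$ consists of those sides of rooms and corridors that are not doors, and these segments meet only at shared endpoints. A corner $z$ of a room lies on two sides of that room. Each supplies exactly one boundary segment ending at $z$: either the side itself or, if it is a door, a side of the attached corridor. So the boundary is a disjoint union of simple cycles. All of its segments border the interior of $P_H$, which is connected because $H$ is.

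(d) Let $x$ be a corner of $R_u$ and $y$ a corner of $R_v$. If $u$ and $v$ are equal or adjacent, then $x$ and $y$ are corners of a common hexagon. Otherwise, since no three vertices of $H$ are collinear, the segment $uv$ meets the drawing in only finitely many points. It therefore has a point at positive distance from the drawing. As $\eps\to0$, the segment $xy$ converges to $uv$ while $P_H$ shrinks to the drawing, so $xy$ is not contained in $P_H$.
\end{proof}

Fix $\eps$ and rescale as in Section~\ref{sec:small}. By (d), a vertex of $P_H$ can be joined only to the two other corners of its room and to the at most nine corners of neighboring rooms. Two of these are its neighbors on the boundary, so it is an endpoint of at most nine diagonals.

\subsection{Counting within a gadget}

Every door is a diagonal of $P_H$. Given a triangulation, call a door \emph{closed} if it belongs to the triangulation and \emph{open} otherwise.

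\begin{lemma}
\label{lem:one-door}
In every triangulation of $P_H$, each room has at most one open door.
\end{lemma}

\begin{proof}
Suppose that the door of $e$ at $v$ is open. Then some diagonal of the triangulation crosses it. By Lemma~\ref{lem:geometry}(d) this diagonal joins two corners of a hexagon $X_f$, and by (b) the edge $f$ is incident to $v$. If $f\ne e$, then the door is a side of $X_f$ and cannot be crossed. So $f=e$. The only corner that the door cuts off from $X_e$ is its apex, so the diagonal starts there. It thus runs across the triangle $R_v$ from a corner to the relative interior of the opposite side. Two such segments from different corners would cross.
\end{proof}

\begin{definition}
A \emph{selection} in a graph $F$ labels every edge end by $0$ or $1$, with at most one $1$ at each vertex. For a symmetric $2\times2$ matrix $U$, with rows and columns indexed by $0$ and $1$, let
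\[
Z(F,U)=\sum_{\text{selections}}\ \prod_{e\in E(F)}U_{i(e)\,j(e)},
\]
where $i(e)$ and $j(e)$ are the labels of the two ends of $e$.
\end{definition}

\begin{lemma}
\label{lem:count}
The number of triangulations of $P_H$ is $Z(H,W)$, where
$W=\begin{pmatrix}2&3\\3&6\end{pmatrix}$.
\end{lemma}

\begin{proof}
Doors correspond to edge ends. By Lemma~\ref{lem:one-door}, labeling the open doors $1$ and the closed doors $0$ gives a selection. Fix a selection, and cut $P_H$ along the doors labeled $0$. No room now connects two corridors, so each piece is a single room, or a corridor together with zero, one, or two of its rooms. The triangulations that give this selection are obtained by triangulating the pieces independently, without using any door labeled $1$.

A single room has one triangulation. The other pieces are convex by Lemma~\ref{lem:geometry}(a). A quadrilateral has $2$ triangulations. A pentagon has $5-2=3$ that avoid its door. By inclusion--exclusion, a hexagon has $14-5-5+2=6$ that avoid both doors.
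\end{proof}

\subsection{Global counting}

Let $J=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. This matrix records which pairs of labels are allowed at a vertex of degree two. Summing over the labels at the $t$ subdivision vertices of each edge of $G$ is therefore matrix multiplication:
\begin{equation}
\label{eq:paths}
Z(G_t,W)=Z\bigl(G,\,W(JW)^t\bigr).
\end{equation}
The matrix $W(JW)^t$ is symmetric, since it is a palindromic product of symmetric matrices.

\begin{lemma}
\label{lem:matchings}
Let $G$ be 3-regular with $n$ vertices, and let $U=\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$ with $A\neq0$. Put $D=AC-B^2$ and $S=A+3B$. Then
\[
Z(G,U)=A^{n/2}\sum_{k=0}^{n/2}\mu_k(G)\,D^kS^{n-2k}.
\]
\end{lemma}

\begin{proof}
For $i,j\in\{0,1\}$ we have
\[
U_{ij}=A\,(B/A)^{i+j}+(D/A)\,ij .
\]
Expand the product over edges, and group the terms by the set $M$ of edges that take the second summand. A term vanishes unless both ends of every edge of $M$ are labeled $1$, so $M$ must be a matching.

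Fix a matching $M$ with $k$ edges. The labels at its $2k$ vertices are forced. Each other vertex independently gives the label $1$ to none or one of its three edge ends, contributing a factor $1+3B/A=S/A$. As $G$ has $3n/2$ edges, the total contribution of $M$ is
\[
A^{3n/2-k}\,(D/A)^k\,(S/A)^{n-2k}=A^{n/2}D^kS^{n-2k}.\qedhere
\]
\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that the problem is in \sharpp. For hardness we reduce from Theorem~\ref{thm:source}. Let $G$ be a connected 3-regular planar graph with $n$ vertices and $m=3n/2$ edges, and set $t=4m$. Draw $H=G_t$ using Lemma~\ref{lem:draw} and construct $P_H$. This takes polynomial time, and the polygon satisfies the restrictions of the theorem. Ask the oracle for its number $N$ of triangulations.

Compute $U=W(JW)^t$, and define $A$, $D$, and $S$ from it as in Lemma~\ref{lem:matchings}. Since $\det W=3$, $\det J=-1$, and $t$ is even, we have $D=3^{t+1}$. All entries of $W$ and $J$ are nonnegative, so $S\ge A\ge 2^{t+1}$. Hence $\lambda=D/S^2$ satisfies
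\[
0<\lambda\le(3/4)^{4m+1}<2^{-m}.
\]
Lemma~\ref{lem:count}, equation~\eqref{eq:paths}, and Lemma~\ref{lem:matchings} give
\begin{equation}
\label{eq:main}
\frac{N}{A^{n/2}S^n}=\sum_{k=0}^{n/2}\mu_k(G)\,\lambda^k .
\end{equation}
There are at most $2^m$ matchings in $G$, so for every $k$,
\[
0\le\sum_{j>k}\mu_j(G)\,\lambda^{j-k}\le 2^m\lambda<1 .
\]
Thus the integer part of~\eqref{eq:main} is $\mu_0(G)$. After we subtract it and divide by $\lambda$, the integer part is $\mu_1(G)$, and so on. All the numbers involved are rationals with polynomially many bits. So in polynomial time we obtain every $\mu_k(G)$, and their sum is the number of matchings of $G$.
\end{proof}

\section{Conclusions and open problems}

We have reduced counting matchings to counting triangulations with one gadget of constant size and an exact formula. For a connected graph the reduction makes a single oracle call. The decoding does not even need to be told $n$: by~\eqref{eq:main}, $N$ lies in the interval $[A^{n/2}S^n,\,2A^{n/2}S^n)$, and these intervals are disjoint for different even $n$ because $A$ and $S$ increase with $n$. So, like Eppstein's, ours is a polynomial-time counting reduction in the sense of~\cite{Epp20}, and only the underlying graph problem calls for Turing reductions.

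Our construction depends on holes to keep the number of diagonals at each vertex bounded. It therefore does not apply to the related question raised in~\cite{Epp20}: is it also hard to count the triangulations of a planar point set?

\end{document}
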